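# The dichotomy theorem for self-similar lattices: arbitrary symmetries and spectral type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabot's dichotomy theorem relates the asymptotic degree $d_\infty$ of the renormalization map of a self-similar lattice with $N$ cells to its compactly supported eigenfunctions. We prove it for every finite self-similar structure and every finite symmetry group. In general it holds block by block, and an example shows that the blocks are needed. We then add spectral conclusions to both alternatives. Finally, we show that the alternative $d_\infty=N$ splits further. Self-similar strings with generic weights have almost surely singular continuous spectrum for even $N\ge4$. For every odd $N$ there is an open set of strings with almost surely pure point spectrum and no compactly supported eigenfunction.

## 1. Setting and results

### 1.1 Setting

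We follow [S2, §§4 and 5.2.1]. A *finite self-similar structure* consists of a set $F$ with $K$ points, an integer $N\ge2$, a quotient $F_1$ of $[N]\times F$, and a subset $\partial F_1\subset F_1$ identified with $F$. Gluing $N$ copies of $F_n$ along their boundaries by the same rule gives $F_{n+1}$. Copies of $F_n$ are called $n$-cells. For a function $f$ on $F_{n+1}$, let $f_i$ be its pullback to the $i$-th cell.

Fix weights $a_1,\dots,a_N>0$. A quadratic form $Q$ on $\mathbb R^F$ defines forms
$$Q_0=Q,\qquad Q_{n+1}(f)=\sum_i a_iQ_n(f_i).$$
A finite group $G$ acts on $[N]$ and on $F$, preserving the structure and the weights.

Let $Q$ be the energy form of a $G$-invariant electrical network $\rho$. Let $B=\operatorname{diag}(b)$, where $b$ is a positive invariant measure. Put $H_n=B_n^{-1}Q_n$; Sabot's operator is $-H_n$. An eigenfunction that vanishes on $\partial F_n$ is called *Neumann–Dirichlet* (ND). The limits of $N^{-n}$ times the counting measures of all eigenvalues and of the ND eigenvalues are denoted by $\mu$ and $\mu^{ND}$.

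Let $T^nQ$ be the Schur complement of $Q_n$ on $\partial F_n$. The map $T$ extends to a rational self-map $g$ of the closure $X$ of the invariant complex forms in the Lagrangian Grassmannian. In Plücker coordinates, $g$ lifts to a homogeneous polynomial map $R$ of degree $N$. Up to constants, the coordinates of $R^n$ at $Q$ are the minors of $Q_n$ that contain all interior rows and columns.

Let $D_n$ be the divisor of common zeros of $R^n$ on $X$, and let $S_0$ be the Fubini–Study form. Sabot's current is
$$S=\lim N^{-n}\big((g^n)^*S_0+[D_n]\big).$$
The asymptotic degree $d_\infty\le N$ is the exponential growth rate of the mass of $(g^n)^*S_0$.

Call the structure *regular* if each cell embeds in $F_1$ and each point of $\partial F_1$ lies in only one cell. The structures of [S1] are regular. For a regular structure and a *blow-up* $\omega\in\Omega=[N]^{\mathbb N}$, embed $F_n$ in $F_{n+1}$ as the cell $\omega_{n+1}$, and divide $Q_n,B_n$ by $a_{\omega_1}\cdots a_{\omega_n}$. In the limit we get a bounded self-adjoint operator $H_\omega$ on a graph of bounded degree. We give $\Omega$ the uniform product measure $\mathbb P$ and the $N$-adic metric.

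### 1.2 Known results

**Sabot's dichotomy theorem** ([S1, Theorem 4.1], [S2, §4.7]) has two alternatives.

- If some $D_n\ne0$, then $d_\infty<N$, $S=\lim N^{-n}[D_n]$, and $\mu^{ND}=\mu$ for all $(\rho,b)$.
- Otherwise $d_\infty=N$, $S$ is the Green current of $g$, and $\mu^{ND}=0$ for generic $(\rho,b)$.

As explained in [S2], it is proved for trivial $G$, and for nontrivial $G$ only for the special structures of [S1].

In the first alternative, the ND eigenfunctions are complete for almost every $\omega$ [S3]. Dang, Grigorchuk and Lyubich proved a related atomicity criterion for maps of the plane [DGL, Theorem D]. Bedford, Dang, Grigorchuk and Lyubich treated the basilica group, which also has a degree drop [BDGL].

The spectral type in the second alternative is called the main question in [S4]. That paper proves continuity of the spectrum for a self-similar Sturm–Liouville operator with $N=2$ and non-stationary $\omega$. Chen and Teplyaev proved singular continuity for a Laplacian on the half-line that admits spectral decimation [CT]. I know of no earlier example in this theory with almost sure point spectrum not produced by ND eigenfunctions.

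### 1.3 New results

Let $G_0$ be the kernel of the action of $G$ on $[N]$. A *block* is a $G$-orbit of irreducible real representations of $G_0$ occurring in $\mathbb R^F$. We show in §2 that $X$ and $g$ are products over the blocks, and that $D_n,S,\mu,\mu^{ND}$ are sums over the blocks.

**Theorem 1.** For every finite self-similar structure and every $G$, the objects attached to each block satisfy one of the following.

1. Some $D_m\ne0$. Then
$$d_\infty^{\,m+N}\le N^{m+N}-\frac1{K|G|}.$$
The current $S=\lim N^{-n}[D_n]$ is a countable sum of currents of integration, and $\mu^{ND}=\mu$ for all $(\rho,b)$.
2. All $D_n=0$. Then $d_\infty=N$, and $S=\lim N^{-n}(g^n)^*S_0$ vanishes on the Fatou set. For every $b$, we have $\mu^{ND}=0$ for all $\rho$ outside countably many algebraic hypersurfaces.

If $G$ acts faithfully on $[N]$, there is only one block, so Sabot's statement holds unchanged. With several blocks his statement can fail, even for a connected lattice.

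**Theorem 2.** Let the structure be regular, and fix any $(\rho,b)$.

(a) If $d_\infty<N$, the ND eigenfunctions of $H_\omega$ are complete for all $\omega$ outside a set of packing dimension at most $\log d_\infty/\log N<1$.

(b) In all cases, there is a Borel set $Z\subset\mathbb R$ of packing dimension zero that contains every eigenvalue of $H_\omega$ for almost every $\omega$. In particular, if the distribution function of $\mu$ is Hölder continuous on an open interval, then almost surely $H_\omega$ has no eigenvalue there.

The *string* with $N\ge3$ pieces has $F=\{0,1\}$, cells glued end to end with the same orientation, and trivial $G$. Write $Q_{01}=-\gamma<0$ and $b=(b_0,b_1)$, and put
$$s_i=\frac{a_i}{a_{i+1}},\qquad \Theta=\frac{a_1}{a_N},\qquad \kappa=\frac{b_1Q_{00}-b_0Q_{11}}{\gamma}.$$
Call the weights *generic* if $\Theta\ne1$ and $s_i/s_j\notin\Theta^{\mathbb Z}$ for $i\neq j$. This condition is open and dense. After a reflection we may assume $\Theta>1$.

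The operators of a string are Jacobi matrices. They have no ND eigenfunctions, so $d_\infty=N$. The measure $\mu$ is a probability measure without atoms. Let $m_{pp}\in[0,1]$ be the expected mass of the pure point part of the spectral measure $\mu_\omega$ defined in §3.

**Theorem 3.** Consider a string with generic weights and $\Theta>1$.

(a) If $N$ is even, then for every $(\rho,b)$ the spectrum of $H_\omega$ is almost surely purely singular continuous.

(b) If $N$ is odd and $b$ is fixed, then $m_{pp}\to1$ as $|\kappa|\to\infty$. For conservative networks ($Q_{00}=Q_{11}=\gamma$), we have $m_{pp}>0$ when $b_1/b_0$ is large.

(c) For every odd $N$ there is a nonempty open set of weights with the following property. For every $b$ and all sufficiently large $|\kappa|$, the spectrum of $H_\omega$ is almost surely pure point. For $N=3$, this set contains $(12,3,4)$.

Sabot suggested in [S4] that eigenfunctions with non-compact support could come from orbits approaching the indeterminacy points. The proof of (b) and (c) constructs such orbits. We do not determine the spectral type for every $(\rho,b)$ when $N$ is odd.

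## 2. Proof of Theorem 1

**Reduction to one block.** For a block $e$, the $e$-part of a representation is the sum of its $G_0$-isotypic components belonging to $e$. The group $G_0$ fixes every cell. Hence a function on $F_n$ lies in the $e$-part exactly when all its pullbacks to $0$-cells do.

Different parts are orthogonal for every invariant form. So $Q_n$ splits over the blocks, and its $e$-part depends only on the $e$-part of $Q$. In adapted bases the minors factor, and $R^n$ is a tensor product over the blocks. This gives the splittings stated in §1.3. From now on all objects refer to one block.

**Divisors.** Let $E_j$ be the $G$-isotypic components of this part of $\mathbb R^F$. By [S1, Appendix E] (see [S2, §4.4]), $X=\prod X_j$, where $X_j$ is smooth with Betti numbers $b_1(X_j)=0$ and $b_2(X_j)=1$. Let $h_j$ be the Plücker class of $X_j$, and put $h=\sum h_j$.

A line $Q-\lambda\,\mathrm{Id}_{E_j}$ has degree $\dim E_j\le K$ for $h_j$ and degree zero for the other classes. Such lines pass through a general point of $X$. Therefore every effective divisor has class
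$$\sum c_jh_j,\qquad\text{with } c_j=0\text{ or }c_j\ge1/K. \tag{1}$$

**Curves.** A *pencil* is any pair $(Q,B)$ of real invariant forms with $B$ positive definite. For a pencil, let $U_n$ be the $B_n$-orthogonal complement of the ND eigenfunctions. Put $k_n=\dim U_n$, and let $k_{n,j}$ be the dimension of its isotypic component of type $j$. Define $\Gamma_n:\mathbb P^1\to X$ by $\Gamma_n(\lambda)=T^n(Q-\lambda B)$. We claim that
$$h_j\cdot\Gamma_n=k_{n,j},\qquad h\cdot\Gamma_n=k_n. \tag{2}$$

The inverse of $T^n(Q-\lambda B)$ is the boundary block of $(Q_n-\lambda B_n)^{-1}$. It equals $\sum_s P_s/(\lambda_s-\lambda)$. Here $P_s=\sum\phi|_\partial\,\phi|_\partial^{\,t}$, summed over a $B_n$-orthonormal basis of the $\lambda_s$-eigenspace. Restriction to the boundary identifies that eigenspace, modulo its ND part, equivariantly with the range of $P_s$.

The Plücker coordinates of the $j$-th component of $\Gamma_n$ are the minors of this matrix function on $E_j$, including the empty minor $1$. Their largest pole order at $\lambda_s$ is $\operatorname{rank}(P_s|_{E_j})$, and they are bounded at infinity. Summing over $s$ gives (2). This is the usual interpretation of the McMillan degree [MH].

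For nonreal $\lambda$, the matrix $\Gamma_n(\lambda)$ has definite imaginary part, so $R^m$ does not vanish there. The map $g^m$ is given by sections of class $N^mh-D_m$, and $\Gamma_{n+m}=g^m\circ\Gamma_n$. Hence
$$k_{n+m}\le (N^mh-D_m)\cdot\Gamma_n. \tag{3}$$

**All symmetry types occur in positive proportion.** An ND eigenfunction of a cell extends by zero to an ND eigenfunction. So restriction to the cells gives an injection of $G$-modules
$$U_{n+N}\hookrightarrow \mathbb R^{[N]^N}\otimes U_n .$$
Let $r=N^Nk_n-k_{n+N}\ge0$ be its codimension.

The word $(1,2,\dots,N)$ has stabilizer $G_0$, so $\mathbb R^{[N]^N}$ contains $\mathbb R[G/G_0]$. Let $V,V'$ be irreducible real $G$-modules belonging to our block. By Frobenius reciprocity and Clifford's theorem,
$$\operatorname{Hom}_G(V',\mathbb R[G/G_0]\otimes V)=\operatorname{Hom}_{G_0}(V',V)\ne0.$$
The module $U_n$ has at least $k_n/|G|$ irreducible summands. Thus, for every $j$,
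$$k_{n+N,j}\ge k_n/|G|-r. \tag{4}$$

**The first alternative.** Suppose $D_m\ne0$. By (1), its class has a coefficient $c_j\ge1/K$. Then (2)–(4) give
$$k_{n+N+m}\le N^m(N^Nk_n-r)-\frac1K\Big(\frac{k_n}{|G|}-r\Big)\le\Big(N^{N+m}-\frac1{K|G|}\Big)k_n .$$
Define $d<N$ by $d^{N+m}=N^{N+m}-1/(K|G|)$. Then $k_n\le Cd^n$, with $C$ independent of the pencil. In particular $\mu^{ND}=\mu$.

It remains to bound the degree of $g^n$. On the affine space of forms, divide the coordinates of $R^n$ by their greatest common divisor. Let $\delta$ be the largest degree of the resulting polynomials. A general line misses their common zeros and realizes this degree. Pencils are Zariski dense among parametrized lines, so $\delta=k_n$ for a general pencil.

These polynomials extend to sections of class $\delta h$ that define $g^n$. Therefore $\delta h-(N^nh-D_n)$ is effective, and the mass of $(g^n)^*S_0$ is $O(d^n)$. This proves $d_\infty\le d$ and $S=\lim N^{-n}[D_n]$. The limit is increasing because $D_{n+1}\ge ND_n$, so it is a countable sum of currents of integration.

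**The second alternative.** If all $D_n=0$, the formulas for $d_\infty$ and $S$ follow from the definitions. On the Fatou set the forms $(g^n)^*S_0$ are locally bounded, so $S$ vanishes there.

The zero set $Y_n$ of $R^n$ in the space of forms has codimension at least two. An ND eigenfunction with eigenvalue $\lambda$ makes the interior columns of $Q_n-\lambda B_n$ dependent. It therefore forces $Q\in Y_n+\mathbb CB$, and this set lies in a hypersurface. Invariant networks form a cone with nonempty interior in the real invariant forms, so the last assertion follows.

**The blocks are needed.** Take $N=2$ and $F=\{l,r,p,p'\}$. Glue only $(1,r)$ to $(2,l)$, and take $(1,l),(2,r),(1,p),(1,p')$ as boundary. Let $G=\mathbb Z/2$ exchange $p,p'$ and act trivially on $[2]$.

For every invariant network, the odd function on any $0$-cell other than the first is an ND eigenfunction. So the odd block is in the first alternative, and the full structure has some $D_n\ne0$.

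Now take the network with unit conductances on $lr,lp,lp'$. The lattice is a path with two leaves at each vertex except the last. Let $f$ be an even ND eigenfunction with eigenvalue $\lambda$.

- If $\lambda\ne1/b(p)$, solving the equations from the right end gives $f=0$.
- If $\lambda=1/b(p)$, the equations at the leaves force $f$ to vanish on the path. The equations on the path then force it to vanish on the leaves.

Thus $\mu^{ND}(\mathbb R)=1$, whereas $\mu(\mathbb R)=3$. ∎

## 3. Proof of Theorem 2

Call the copy of $F_0$ in the blow-up the *root cell*. Let $\chi(v)$ be the fraction of the mass of the vertex $v$ contributed by the root cell. Put
$$\mu_\omega(A)=\operatorname{Tr}\big(\chi\,1_A(H_\omega)\big).$$
Write $\omega'\sim\omega$ if the two sequences agree eventually. Changing $\omega$ to such an $\omega'$ only moves the root cell and rescales the measure. Therefore
$$\sum_{\omega'\sim\omega}\mu_{\omega'}(A)=\operatorname{Tr}1_A(H_\omega),\qquad \mathbb E\,\mu_\omega=\mu. \tag{5}$$
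The second identity is from [S3]. To check it, average over the first $n$ digits. For a polynomial $P$, the diagonal entries of $P(H_\omega)$ and $P(H_n)$ agree on $F_n$ except at boundedly many vertices.

For a string, eigenspaces have dimension at most two. Averaging in (5) gives $\mu(\{\lambda\})\le2N^{-n}$ for every $n$, so $\mu$ has no atoms.

For a square-summable function $f$ on the blow-up, put
$$f^{(n)}=(a_{\omega_1}\cdots a_{\omega_n})^{-1/2}f|_{F_n}.$$
Its $B_n$-norm increases to $\|f\|$.

**Proof of (a).** Suppose a unit vector $f$ is orthogonal to all ND eigenfunctions. After changing finitely many digits of $\omega$, the root cell contributes at least $1/l$ to $\|f\|^2$, for some integer $l$. We have $f^{(n)}\in U_n$, where $U_n$ is now taken over all blocks.

The form $B_n$ is a sum of $N^n$ nonnegative forms, one for each $0$-cell. Their traces on $(U_n,B_n)$ sum to $k_n$, and the trace belonging to the root cell is at least $1/l$. So $(\omega_1,\dots,\omega_n)$ has at most $lk_n$ possible values.

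By (3), $\limsup k_n^{1/n}\le d_\infty$. The exceptional set is therefore contained in a countable union of sets of upper box dimension at most $\log d_\infty/\log N$.

**Proof of (b).** By (5), it suffices to treat the atoms of $\mu_\omega$. By the Lusin–Novikov theorem, these are enumerated by countably many partially defined Borel functions $\lambda(\omega)$. Fix one of them. Choose a real unit eigenfunction $f_\omega$ measurably, by projecting a delta function at a suitable vertex of the root cell.

By the theorems of Lusin and Egorov, it suffices to consider a compact set $\mathcal C\subset\Omega$ with two properties. The functions $\lambda$ and $f_\omega^{(n)}$ are continuous on $\mathcal C$, and $\|f_\omega^{(n)}\|\to1$ uniformly on $\mathcal C$. For $\omega\in\Omega$ define
$$\delta_n(\omega)=\operatorname{diam}\{\lambda(\omega'):\omega'\in\mathcal C,\ \omega'_i=\omega_i\text{ for }i\le n\},$$
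with $\operatorname{diam}\emptyset=0$. This sequence is nonincreasing.

Fix $m$ with $N^m\ge2K$, and a small $\varepsilon>0$. Choose $n_1$ with $\|f_\omega^{(n_1)}\|^2\ge1-\varepsilon^2$ on $\mathcal C$. For all large $n$, any $\omega,\omega'\in\mathcal C$ with the same first $n$ digits satisfy $\|f_\omega^{(n_1)}-f_{\omega'}^{(n_1)}\|\le\varepsilon$. For such a pair, the product $\langle f_\omega^{(n+m)},f_{\omega'}^{(n+m)}\rangle$ is:

- within $4\varepsilon$ of $1$, if the next $m$ digits also agree;
- within $2\varepsilon$ of $0$ otherwise, because the two functions are concentrated in different $n$-cells.

*Claim.* Among the $N^m$ extensions of a word of length $n$, at most $K$ satisfy $\delta_{n+m}>8(K+1)\varepsilon\,\delta_n$.

Suppose there are $K+1$ of them. In each, choose two points realizing the diameter. This gives functions $f_1,\dots,f_{2K+2}$ on $F_{n+m}$ and numbers $\lambda_\alpha$ such that $J_\alpha=(Q_{n+m}-\lambda_\alpha B_{n+m})f_\alpha$ is supported on the $K$ boundary points. Green's identity reads
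$$(\lambda_\beta-\lambda_\alpha)\langle f_\alpha,f_\beta\rangle=J_\alpha\cdot f_\beta-J_\beta\cdot f_\alpha .$$
The matrix on the right has rank at most $2K$.

The matrix on the left is a sum of two matrices. The first is block diagonal, with blocks $\pm\delta_{n+m}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The second has entries of modulus at most $4\varepsilon\delta_n$, hence norm at most $8(K+1)\varepsilon\delta_n$. So the matrix on the left has rank $2K+2$. This contradiction proves the claim.

Thus, given the first $n$ digits, $\delta_{n+m}\le8(K+1)\varepsilon\delta_n$ with probability at least $1/2$. The strong law for bounded martingale differences gives, almost surely,
$$\limsup\frac{\log\delta_n}{n}\le\frac{\log(8(K+1)\varepsilon)}{2m}.$$
Since $\varepsilon$ is arbitrary, $n^{-1}\log\delta_n\to-\infty$ almost surely.

Let $Z_{M,l}$ be the image under $\lambda$ of the compact set $\{\omega\in\mathcal C:\delta_n\le e^{-Mn}\text{ for all }n\ge l\}$. For $n\ge l$ it is covered by $N^n$ intervals of length $e^{-Mn}$. So its upper box dimension is at most $(\log N)/M$. The Borel set $\bigcap_M\bigcup_lZ_{M,l}$ has packing dimension zero and contains $\lambda(\omega)$ for almost every $\omega\in\mathcal C$. A countable union of such sets gives $Z$.

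A measure with Hölder distribution function gives no mass to $Z$. The last assertion therefore follows from (5). ∎

## 4. Estimates for strings

### 4.1 The recursion

A *solution* on $F_n$ is a function satisfying $(Q_n-\lambda B_n)f=0$ at the interior vertices. Call $\lambda$ *ordinary* if it is not a Dirichlet eigenvalue of any $F_n$. Only countably many $\lambda$ are not ordinary.

For ordinary $\lambda$, a solution is determined by its left and right boundary values $(u,v)$. We show by induction that the boundary values $J_0,J_1$ of $(Q_n-\lambda B_n)f$ satisfy
$$\beta_nJ_0=x_nu-v,\qquad \beta_nJ_1=y_nv-u,$$
where $x_n,y_n,\beta_n$ are polynomials in $\lambda$ and $\beta_n\neq0$ at ordinary $\lambda$. At level zero,
$$x_0=(Q_{00}-\lambda b_0)/\gamma,\qquad y_0=(Q_{11}-\lambda b_1)/\gamma,\qquad\beta_0=1/\gamma .$$

Drop the index $n$, and use primes for level $n+1$. Let $u_0,\dots,u_N$ be the values of a solution on $F_{n+1}$ at the ends of the $n$-cells. The equations at the junctions are
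$$u_{i+1}+s_iu_{i-1}=z_iu_i,\qquad z_i=x+s_iy\qquad(0<i<N). \tag{6}$$
Define
$$\Delta_{k,k-2}=0,\qquad \Delta_{k,k-1}=1,\qquad \Delta_{k,l}=z_l\Delta_{k,l-1}-s_l\Delta_{k,l-2}.$$
Put $\Delta=\Delta_{1,N-1}$ and $\pi_i=s_1\cdots s_i$. The number $\Delta$ is the determinant of the system (6), so it is nonzero for ordinary $\lambda$. Cramer's rule gives
$$u_i=(\pi_i\Delta_{i+1,N-1}u_0+\Delta_{1,i-1}u_N)/\Delta. \tag{7}$$
Substituting $u_1$ and $u_{N-1}$ completes the induction, with $\beta'=\beta\Delta/a_1$ and
$$x'=x\Delta-s_1\Delta_{2,N-1},\qquad \Theta y'=y\Delta-\Delta_{1,N-2}. \tag{8}$$

### 4.2 Dynamics near infinity

Put $\xi=x/y$ and
$$\mathcal P=\{0\}\cup\{-s_j\Theta^{-k}:0<j<N,\ k\ge0\}.$$
By genericity, for small $\varepsilon>0$ the following distances exceed $10\Theta\varepsilon$: the distance from each $-s_j$ to the rest of $\mathcal P$, and the distance from each $-\Theta s_j$ to $\mathcal P$. Fix such an $\varepsilon$, and then a large $Y$. For $p\in\mathcal P$ put
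$$V(p)=\{(x,y)\in\mathbb R^2:|y|\ge Y,\ |\xi-p|\le\varepsilon\}.$$
Call $p$ *resonant* if it is one of the $-s_j$. Constants below, including those implicit in $\asymp$, depend only on the weights and on $\varepsilon$.

**Lemma 4.** Let $(x,y)\in V(p)$.

(a) If $p$ is not resonant, then $|y'|\asymp|y|^N$ and $\xi'=\Theta\xi+O(y^{-2})$.

(b) If $p=-s_j$ and $\operatorname{dist}(\xi',\mathcal P)\le\varepsilon$, then $|y'|\asymp|y|^{|N-2j|}$ and $|\Delta|\le C|y|^{|N-2j|-1}$.

(c) Let $p'=\Theta p$ if $p$ is not resonant, and let $p'\in\mathcal P$ be arbitrary otherwise. Every path in $V(p)$ on which $\xi$ crosses $[p-\varepsilon,p+\varepsilon]$ has a subpath on which $\xi'$ stays in, and crosses, $[p'-\varepsilon,p'+\varepsilon]$.

*Proof.* If $|z_i|\asymp|y|$ for $k\le i\le l$, then
$$\Delta_{k,l}=z_k\cdots z_l\,(1+O(y^{-2})).$$
With (8), this proves (a). It also proves (c) for nonresonant $p$, because $\Theta>1$.

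Let $p=-s_j$. Put $\Delta_-=\Delta_{1,j-1}$ and $\Delta_+=\Delta_{j+1,N-1}$. Then $|\Delta_-|\asymp|y|^{j-1}$ and $|\Delta_+|\asymp|y|^{N-1-j}$. We use Euler's identities for continuants, which follow from the three-term recurrence by induction on $j$:
$$\Delta_{2,N-1}\Delta_--\Delta_{2,j-1}\Delta=s_2\cdots s_j\,\Delta_+,$$
$$\Delta_{1,N-2}\Delta_+-\Delta_{j+1,N-2}\Delta=s_{j+1}\cdots s_{N-1}\,\Delta_- .$$
Put $t=\pi_j\Delta_+/\Delta_-$, so that $|t|\asymp|y|^{N-2j}$. Then (8) becomes
$$x'=\tilde x\Delta-t,\qquad \Theta y'=\tilde y\Delta-\Theta/t,$$
where
$$\tilde x=x-s_1\Delta_{2,j-1}/\Delta_-=x+O(1/|y|),\qquad \tilde y=y-\Delta_{j+1,N-2}/\Delta_+=y+O(1/|y|).$$
The number $q=\Theta\tilde x/\tilde y$ is negative and lies within $2\Theta\varepsilon$ of $-\Theta s_j$. Eliminating $\Delta$ gives
$$x'-qy'=-(t+|q|/t). \tag{9}$$
The right side is nonzero and has modulus $\asymp|y|^{|N-2j|}$. Under the hypothesis of (b), $|\xi'-q|\asymp1$, which gives the estimate of $y'$. The estimate of $\Delta$ follows from $\Delta=\Theta(y'+1/t)/\tilde y$.

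For (c), the function $\zeta=y'/(x'-qy')$ is continuous along the path. The signs of $y$ and of the $z_i$ with $i\ne j$ are constant, while $z_j=\pm\varepsilon y$ at the two ends. So at the two ends $y'$ has opposite signs and modulus $\asymp|y|^N$. By (9), $\zeta$ has opposite signs there and modulus at least $cY^2$.

Hence $\zeta$ crosses the strip between the two bounded continuous functions $1/(p'\pm\varepsilon-q)$, which have the same sign. Since $\xi'=q+1/\zeta$, this gives the required subpath. ∎

### 4.3 Where the mass lies

Let $\lambda$ be ordinary. Write $\|(u,v)\|_n$ for the $B_n$-norm of the solution with boundary values $(u,v)$. Then
$$\|(u_0,u_N)\|_{n+1}^2=\sum_{i=1}^N a_i\|(u_{i-1},u_i)\|_n^2 .$$
The left end *dominates* at level $n$ if $\|(1,0)\|_n\ge\|(0,1)\|_n$. Otherwise the right end dominates. Denote the larger of these two norms by $A_n$ and the smaller by $\eta_nA_n$. A solution is *aligned* if its value at the dominant end is at least as large in modulus as its value at the other end.

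**Lemma 5.** Suppose $(x_n,y_n)\in V(p)$ and $(x_{n+1},y_{n+1})\in V(p')$, with $p,p'\in\mathcal P$. Put $\tau_n=1/|y_n|$. If $p$ is resonant, define $j$ by $p=-s_j$. Otherwise assume that $\eta_n$ is sufficiently small, and put $j=0$ or $j=N$ according as the left or right end dominates at level $n$. Then:

(a) $j\ne N/2$. At level $n+1$, the left end dominates if $j<N/2$ and the right end dominates if $j>N/2$.

(b) $\eta_{n+1}\le C\tau_n$ if $p$ is resonant, and $\eta_{n+1}\le C(\eta_n+\tau_n)$ otherwise.

(c) Let $i$ be the $n$-cell whose dominant end is the vertex $j$. If $f$ is aligned on $F_{n+1}$, then $f_i$ is aligned and
$$\|f_k\|_n\le C(\eta_n+\tau_n)\|f_i\|_n\qquad(k\ne i).$$

*Proof.* If $j=N/2$, Lemma 4(b) gives $|y_{n+1}|\le C<Y$, which is impossible. We treat $j<N/2$. The case $j>N/2$ uses the same estimates with the ends exchanged.

All $z_k$ with $k\ne j$ have modulus $\asymp1/\tau_n$. Taking the maximum in (6) gives
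$$|u_k|\le C\tau_n(|u_0|+|u_j|+|u_N|)\qquad(k\notin\{0,j,N\}). \tag{10}$$

Suppose $p$ is resonant. By (7), $u_j=c_0u_0+c_Nu_N$, and Lemma 4(b) gives
$$|c_0|=\pi_j|\Delta_+/\Delta|\ge c|y_n|^j\ge c/\tau_n,\qquad |c_N/c_0|=1/|t|\le C\tau_n .$$
If $|u_N|\le|u_0|$, it follows that $|u_k|\le C\tau_n|u_j|$ for all $k\ne j$. Then cell $i$ is aligned and has norm at least $A_n|u_j|/2$. Every other cell has norm at most $C(\eta_n+\tau_n)A_n|u_j|$.

In particular $\|(1,0)\|_{n+1}\ge cA_n|c_0|$. For the boundary values $(0,1)$, all $|u_k|$ are at most $C\tau_n|c_0|$. So $\|(0,1)\|_{n+1}\le C\tau_nA_n|c_0|$. This proves the lemma for resonant $p$.

Suppose $j=0$. If $|u_N|\le|u_0|$, then (10) shows that the first cell is aligned and has norm at least $A_n|u_0|/2$. The other cells have norm at most $C(\eta_n+\tau_n)A_n|u_0|$, because $u_N$ sits at a non-dominant end. For the boundary values $(0,1)$, every cell has norm at most $C(\eta_n+\tau_n)A_n$. This proves the remaining case. ∎

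## 5. Odd $N$: proof of Theorem 3(b) and (c)

### Step 1. Energies with a prescribed itinerary

Fix a starting level $m\ge0$. Consider sequences $\sigma=(\sigma_n)_{n\ge m}$ with values in $\{0,\dots,N-1\}$, under the uniform product measure.

If the first nonzero symbol at or after position $n$ is $\sigma_{n+k}=j$, put $p_n=-s_j\Theta^{-k}$. If there is none, put $p_n=0$. Also put
$$P_n=2^{\#\{m\le k<n:\ \sigma_k=0\}},\qquad W(\sigma)=\sum_{n>m}P_n^{-1}.$$
Almost surely $P_n$ grows exponentially, so $W<\infty$.

Since $N$ is odd, $|N-2j|\ge1$ for all $j$. So there is a constant $C_0\ge0$ such that, in cases (a) and (b) of Lemma 4 respectively,
$$|y'|\ge|y|^2,\qquad |y'|\ge e^{-C_0}|y|. \tag{11}$$

Suppose that $|y_m|\ge Y_0\ge Y$ on a compact interval $\mathcal I$ of energies. Let $\Sigma$ be a Borel set of sequences such that
$$\xi_m(\mathcal I)\supset[p_m-\varepsilon,p_m+\varepsilon],\qquad C_0W(\sigma)\le\log(Y_0/Y). \tag{12}$$
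For $\sigma\in\Sigma$, apply Lemma 4(c) repeatedly to get nested compact subintervals of $\mathcal I$. By (11), at every stage
$$P_n^{-1}\log|y_n|\ge\log Y_0-C_0W\ge\log Y,$$
so the induction continues. We obtain $\lambda\in\mathcal I$ with
$$(x_n,y_n)\in V(p_n),\qquad |y_n|\ge Y^{P_n}\qquad(n\ge m). \tag{13}$$

These conditions are closed in $(\sigma,\lambda)$. Hence the least such $\lambda$ is a Borel function $\lambda(\sigma)$. It is injective, since $\sigma_n=j\neq0$ exactly when $(x_n,y_n)\in V(-s_j)$. In particular $\lambda(\sigma)$ is ordinary for all but countably many $\sigma$.

### Step 2. The eigenfunction

Define $d_m=\text{left}$, and
$$d_{n+1}=\begin{cases}d_n&\text{if }\sigma_n=0,\\ \text{left}&\text{if }0<\sigma_n<N/2,\\ \text{right}&\text{if }\sigma_n>N/2.\end{cases}$$
Define a blow-up by $\omega_1=\dots=\omega_m=1$ and, for $n\ge m$,
$$\omega_{n+1}=\begin{cases}\sigma_n+1&\text{if }d_n=\text{left},\\ \sigma_n\ \ (\text{with }0\text{ read as }N)&\text{if }d_n=\text{right}.\end{cases}$$
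Given the earlier symbols, $\sigma_n\mapsto\omega_{n+1}$ is a bijection. So $\sigma\mapsto\omega$ is injective, and it maps $\Sigma$ onto a set $\Omega_0$ of measure $N^{-m}\mathbb P(\Sigma)$.

We claim that $\lambda(\sigma)$ is an eigenvalue of $H_\omega$ for almost every $\sigma\in\Sigma$.

Almost surely, for all large $n$, there is a nonzero symbol in $[n/2,n)$. By (13), also $\tau_n\le\exp(-e^{cn})$ for all large $n$. Apply Lemma 5 inductively, starting at a sufficiently late nonzero symbol. It shows that, for all $n$ beyond some $n_0$, the dominant end is $d_n$ and
$$\eta_n\le C^n\sup_{k\ge n/2}\tau_k .$$
This bound also supplies the smallness assumption of Lemma 5 at each nonresonant step. Thus $\sum(\eta_n+\tau_n)<\infty$. The cell $i$ of Lemma 5(c) is exactly $\omega_{n+1}$.

Almost surely the blow-up is a two-sided path, and its solutions form a two-dimensional space. By Lemma 5(c), the solutions aligned on $F_n$, for $n\ge n_0$, form a decreasing sequence of nonzero closed cones. By compactness, some solution $f\ne0$ lies in all of them. For this solution,
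$$\|f^{(n+1)}\|^2\le\big(1+C(\eta_n+\tau_n)^2\big)\|f^{(n)}\|^2 .$$
So $f$ is square-summable, which proves the claim.

### Step 3. Counting the eigenfunctions

We use the mass transport principle. Discard a null set and regard $\lambda$ as an injective function on $\Omega_0$. The relation $\sim$ preserves $\mathbb P$, so (5) gives
$$m_{pp}\ge\int_\Omega\sum_{\omega'\sim\omega,\ \omega'\in\Omega_0}\mu_\omega(\{\lambda(\omega')\})\,d\mathbb P(\omega)=\int_{\Omega_0}\sum_{\omega\sim\omega'}\mu_\omega(\{\lambda(\omega')\})\,d\mathbb P(\omega')\ge\mathbb P(\Omega_0).$$
Hence
$$m_{pp}\ge N^{-m}\,\mathbb P(\Sigma). \tag{14}$$

### Step 4. Proof of (b)

We have $b_1x_0-b_0y_0=\kappa$. If $\kappa\ne0$, then on a half-line of energies $\xi_0$ runs over $(-\infty,b_0/b_1)$, and
$$y_0=\kappa/(b_1\xi_0-b_0).$$

Fix $b$ and choose $\varepsilon<b_0/(2b_1)$. On the interval where $\xi_0$ runs over $[-\max s_j-\varepsilon,\varepsilon]$, we have $|y_0|\ge c(b)|\kappa|$. Take $m=0$ and $Y_0=c(b)|\kappa|$. The probability of (12) tends to $1$ as $|\kappa|\to\infty$. By (14), $m_{pp}\to1$.

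For a conservative network, $\kappa=b_1-b_0$. Fix $\varepsilon$ and $Y$ independently of $b$, and let $\delta=b_0/(2b_1)$ be small. On the interval where $|\xi_0|\le\delta$, we have $|y_0|\ge Y_0:=1/(6\delta)$.

Put $\Theta_1=(1+\Theta)/2$. Suppose $\xi_n$ covers $[-w,w]$ on an interval where $|y_n|\ge Y_0$, with $\delta\le w\le\varepsilon$. The error in Lemma 4(a) is $O(\delta^2)$. So $\xi_{n+1}$ covers $[-\Theta_1w,\Theta_1w]$ on a subinterval where $|y_{n+1}|\ge Y_0$.

Therefore, for some $m$, $\xi_m$ covers $[-\Theta_1\varepsilon,\Theta_1\varepsilon]$ on an interval where $|y_m|\ge Y_0$. The first condition in (12) then holds whenever $\sigma$ begins with $k$ zeros, for some $k$ independent of $\delta$. The probability of the second condition tends to $1$ as $\delta\to0$. So we can take $\mathbb P(\Sigma)>0$, and (14) gives $m_{pp}>0$.

### Step 5. Proof of (c)

It suffices to find weights for which $C_0=0$ in (11). In that case the first part of Step 4 gives $m_{pp}=1=\mu(\mathbb R)$ as soon as $c(b)|\kappa|\ge Y$. Then $\mu_\omega$ is almost surely atomic, and (5) shows that the spectrum is pure point. The threshold for $|\kappa|$ is locally uniform in the weights and in $b$.

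For large $Y$, only $j=(N\pm1)/2$ need attention, since $|N-2j|\ge3$ otherwise. Put
$$\Lambda_j=\pi_j\,\frac{\prod_{i>j}|s_i-s_j|}{\prod_{i<j}|s_i-s_j|},\qquad M_j=\max_{p\in\mathcal P}|p+\Theta s_j| .$$
On $V(-s_j)$ we have $|t|/|y|^{N-2j}\to\Lambda_j$ and $q\to-\Theta s_j$ uniformly, as $\varepsilon\to0$ and $Y\to\infty$. By (9), we can take $C_0=0$ provided that
$$\Lambda_j>M_j\ \text{ for } j=\tfrac{N-1}2,\qquad \Theta s_j/\Lambda_j>M_j\ \text{ for } j=\tfrac{N+1}2 .$$
These are open conditions on the weights.

For $N=3$ and $a=(12,3,4)$, we have $s_1=4$, $s_2=3/4$ and $\Theta=3$. These weights are generic, and the two conditions read $13>12$ and $39/16>9/4$.

For $N\ge5$, choose distinct $s_i\in(2,3)$. Then $\Theta>16$, so the weights are generic. With $j=(N-1)/2$, let $s_{j-1}$ approach $s_j$ and let $s_{j+2}$ approach $s_{j+1}$. Then $\Lambda_j\to\infty$ and $\Lambda_{j+1}\to0$, so both conditions eventually hold. ∎

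## 6. Even $N$: proof of Theorem 3(a)

We first show that an eigenfunction forces the resonances used in §5.

**Lemma 6.** Let $\lambda$ be an ordinary eigenvalue of $H_\omega$. Let $n\to\infty$ through integers for which $\omega_{n+1},\omega_{n+2}\notin\{1,N\}$. Put $j_n=\omega_{n+1}-1$ if the left end dominates at level $n$, and $j_n=\omega_{n+1}$ otherwise. Then $(x_n,y_n)\in V(-s_{j_n})$ for all large such $n$.

*Proof.* Consider the chain of the $N^2$ cells of level $n$ in $F_{n+2}$. In this proof, $k$ indexes the cells and junctions of this chain, junction $k$ lying between cells $k$ and $k+1$. Let $r_k$ be the ratio of the weights of these two cells. The values of the eigenfunction satisfy
$$u_{k+1}+r_ku_{k-1}=z_ku_k,\qquad z_k=x_n+r_ky_n .$$
Each $r_k$ is one of the numbers $s_j$ or $s_j/\Theta$. By genericity, $r_k\ne r_{k+1}$.

Let $i$ be the cell containing the root. It has at least three cells on each side. Since the eigenfunction is square-summable, the norm on any other cell, divided by the norm on cell $i$, tends to zero.

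Suppose the right end dominates. The other case follows by reading the chain backwards, which exchanges $x_n,y_n$ and inverts the $r_k$. Write
$$\|(u,v)\|_n^2=A_n^2\big((v-\alpha u)^2+\delta^2u^2\big),\qquad\alpha^2+\delta^2\le1,$$
and put $e_k=u_k-\alpha u_{k-1}$. Normalize so that $e_i^2+\delta^2u_{i-1}^2=1$ and $e_i\ge0$. For $k\ne i$ we then have $e_k\to0$ and $\delta u_{k-1}\to0$. Since $\delta u_{i-1}=\alpha\delta u_{i-2}+\delta e_{i-1}\to0$, we get $e_i\to1$.

The junction equations can be rewritten as
$$\alpha e_{k+1}-r_ke_k=w_ku_k,\qquad w_k=\alpha x_n-\alpha^2+r_k(\alpha y_n-1).$$
Put $w=\max_k|w_k|$. Since $w_k$ is affine in $r_k$, we have $\max(|w_k|,|w_{k+1}|)\ge cw$ for every $k$. Hence there are $k\in\{i-3,i-2\}$ and $l\in\{i+1,i+2\}$, depending on $n$, with
$$wu_k\to0,\qquad wu_l\to0.$$

At junction $i$ we have $w_iu_i=-r_i+o(1)$, while $|u_i|\le|u_k|+1+o(1)$. So $w$ is bounded away from zero, and therefore $u_k,u_l\to0$. It follows that $u_{i-1}\to0$ and $u_i\to1$. Since $u_l=\alpha^{l-i}+o(1)$, we get $\alpha\to0$, and then $u_{i+1},u_{i+2}\to0$.

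The equations at junctions $i$ and $i+1$ now give $z_i\to0$ and $|z_{i+1}|\to\infty$. Hence $|y_n|\to\infty$ and $\xi_n+r_i\to0$. Finally, $r_i=s_{j_n}$. ∎

**There are no eigenvalues.** The measure $\mu$ has no atoms. By (5), almost surely none of the countably many non-ordinary numbers is an eigenvalue. Also, almost surely there are infinitely many $n$ with
$$(\omega_{n+1},\omega_{n+2},\omega_{n+3},\omega_{n+4})=(2,\ N/2+1,\ 2,\ 2).$$
Since $N\ge4$, none of these digits is $1$ or $N$.

Suppose there is an ordinary eigenvalue. For large such $n$, Lemma 6 applies at the levels $n,n+1,n+2$. So Lemma 5 applies at the levels $n$ and $n+1$.

We have $j_n\le2\le N/2$. By Lemma 5(a), $j_n<N/2$ and the left end dominates at level $n+1$. But then $j_{n+1}=\omega_{n+2}-1=N/2$, which contradicts Lemma 5(a).

**There is no absolutely continuous spectrum.** We use the decoupling argument of [SS]. At a junction between two $k$-cells of the same $(k+1)$-cell, the adjacent edge weights have ratio $s_j\Theta^{-k}$ for some $j$. In the orthonormal basis of delta functions, the matrix entry of $H_\omega$ on the left edge is therefore $O(\Theta^{-k/2})$.

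Almost surely, junctions with arbitrarily large $k$ occur on both sides of the root. Deleting a summable two-sided sequence of these entries is a trace class perturbation, and it leaves a direct sum of finite matrices. By the Kato–Rosenblum theorem, $H_\omega$ has no absolutely continuous spectrum. ∎
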